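# The Mal'cev property: an exact criterion, and the case of ordered abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison-Trainor, Melnikov and Montalbán gave sufficient conditions for a computable structure to have computable copies with and without a computable basis. We replace both of their conditions by necessary and sufficient ones. Under hypotheses strictly weaker than theirs, we also realize every c.e. degree as the degree of the independence relation. We then settle the problem of Goncharov, Lempp and Solomon on ordered abelian groups. Some computable ordered abelian group has no computable copy with a computable basis, and we determine exactly which orderings of the Archimedean classes allow this.

## 1. Introduction

Structures have domain ω and a computable language. Throughout, M is a computable structure with a pregeometry cl of infinite dimension. We assume that cl is *r.i.c.e.*: for some fixed tuple p̄, the relations x ∈ cl(y₁,…,yₙ) are defined, uniformly in n, by c.e. disjunctions of existential formulas over p̄. The same then holds for "x̄ is dependent" and "dim x̄ ≤ k". A copy of M carries the pregeometry transported along the given isomorphism.

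In a computable copy, the independence relation computes a basis, and every basis computes the independence relation ([HMM, Proposition 2.2], relativized). Call a computable copy *good* if it has a computable basis, and *bad* otherwise.

As in [HT], M has the *Mal'cev property* if it is Δ⁰₂-isomorphic both to a good copy and to a bad copy. The original definition in [HMM] says that some computable copy of M has this property.

### Previous results

The main theorem of [HMM] says that the following two conditions imply the Mal'cev property.

- **G.** The set I(c̄) of existential formulas φ(c̄,x̄) with a solution independent over c̄ is c.e. uniformly in c̄. Moreover, independent tuples are *locally indistinguishable*: if φ ∈ I(c̄) and v̄ is independent over c̄, with |v̄| = |x̄|, then φ has a solution w̄ independent over c̄ with wᵢ ∈ cl(c̄,v₁,…,vᵢ) for all i.
- **B.** For all c̄ of sufficiently large dimension, every existential formula φ(c̄,x) with a solution has one in cl(c̄).

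This theorem was applied in [HMM] to several classes of fields and groups, and in [HT] to valued fields. Kalimullin, Miller and Schoutens [KMS] showed that a computable field need not have a good copy.

Goncharov, Lempp and Solomon [GLS] proved that a computable ordered abelian group with finitely many Archimedean classes has a good copy. The Mal'cev property was proved for Archimedean groups in [HMM]. Whether good copies exist when there are infinitely many Archimedean classes was left open in [GLS] and again in [HMM, §5]. To my knowledge it has remained open.

### New results

Write tp_N(c̄) for the set of **existential** formulas true of c̄ in N. Write W_e^[n] for the n-th column of the e-th c.e. set. Let M⁺ be the expansion of M by the relations "x₁,…,xₙ are independent". It is a Δ⁰₂ structure.

A *dense type list* for a structure N is a pair of 0′-computable functions e(c̄) and a(c̄,n) such that, for every tuple c̄:

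- W_{e(c̄)}^[n] = tp_N(c̄, a(c̄,n)) for all n;
- every existential formula φ(c̄,x) with a solution has one of the form a(c̄,n).

No coherence between the lists for different tuples is required. We use three conditions.

- **G\*.** M⁺ has a dense type list.
- **B\*.** There are 0′-computable functions e and a such that, for every c̄, we have W_{e(c̄)}^[n] = tp_M(c̄, a(c̄,0),…,a(c̄,n−1)) for all n, and the set of finite J ⊆ ω for which (a(c̄,j))_{j∈J} is independent is not computable.
- **BW** (bounded witnesses). There is a computable k: ω → ω such that every existential formula φ(c̄,x̄) with a solution has a solution ā with dim(c̄,ā) ≤ k(|c̄|).

**Theorem 1.**

(a) M is Δ⁰₂-isomorphic to a good copy if and only if G\* holds.

(b) M is Δ⁰₂-isomorphic to a bad copy if and only if B\* holds.

Hence M has the Mal'cev property if and only if it satisfies G\* and B\*.

In practice BW is easier to check than B\*, and it gives more.

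**Theorem 2.**

(a) G implies G\*, and B implies BW.

(b) Assume BW. For every c.e. set K, there is a computable copy A_K, Δ⁰₂-isomorphic to M, in which every infinite independent set computes K. In particular, BW implies B\*.

(c) If G\* also holds, A_K can be chosen so that its independence relation is Turing equivalent to K.

In ordered abelian groups, independence means linear independence over ℤ, and *rank* means dimension.

**Theorem 3.** Let Γ be a computable ordered abelian group of infinite rank.

(a) Γ satisfies BW, so it has a bad copy.

(b) Suppose that among the convex subgroups of finite rank there is a largest one, possibly 0. Then Γ satisfies G\*, so it has the Mal'cev property.

The *spine* of an ordered abelian group is the set of Archimedean classes of its nonzero elements, ordered by increasing magnitude.

**Theorem 4.** Let L be the spine of some computable ordered abelian group. The following are equivalent:

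(i) every computable ordered abelian group with spine isomorphic to L has a good copy;

(ii) L has no initial segment of order type ω.

If (ii) fails, the counterexample can be taken free abelian or divisible, with no low basis in any computable copy. For L = ω, we can ensure that every basis E of every computable copy satisfies E′ ≥_T 0″.

**The improvement is strict.** Let Γ = ⊕ᵢ ℤeᵢ with e₀ ≫ e₁ ≫ ⋯ > 0. It satisfies G\* and BW by Theorem 3. Condition B fails, since 0 < x < eₙ has no solution in cl(e₀,…,eₙ). Local indistinguishability fails for c̄ = (e₀,…,eₙ,e_{n+2}), the formula 0 < x < e_{n+2}, and v = e_{n+1}. Thus G and B both fail in every copy of Γ.

## 2. Proof of Theorem 1(a)

A computable copy A is good exactly when A⁺ is computable. So Theorem 1(a) is the case N = M⁺ of the following result.

**Proposition 5.** A Δ⁰₂ structure N is Δ⁰₂-isomorphic to a computable structure if and only if it has a dense type list.

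This is in the spirit of the Goncharov–Peretyat'kin criterion for decidable homogeneous models. Related sufficient conditions appear in [CFH+] and [Ma]. Checking each commitment against all earlier levels is the "safeness" idea of [HMM].

Replace function symbols by their graphs. A *diagram of size m* is a structure on {0,…,m} for the first m relation symbols. An *extension* of it is a strictly larger diagram that agrees with it. An *embedding* of a diagram δ into N is an injection preserving its relations and their negations. For a tuple b̄ from δ, possibly with repetitions, let δ[b̄] be the existential formula in x̄ saying that some embedding of δ sends b̄ to x̄.

*Proof.* Suppose f: A → N is a Δ⁰₂ isomorphism with A computable. Put a(c̄,n) = f(n), and let e(c̄) index the types tp_A(f⁻¹(c̄),n). This is a dense type list.

Conversely, let e, a be a dense type list, with computable approximations e_s, a_s. We maintain a diagram δ and a finite stack of entries Eᵢ = (b̄ᵢ, c̄ᵢ, eᵢ, nᵢ). Say that Eᵢ *accepts* δ if

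δ[b̄ᵢ, i] ∈ W_{eᵢ}^[nᵢ].

This is a c.e. condition. Every entry on the stack will accept the current diagram. Start with the diagram of size 0 and the permanent entry E₀ = (∅, ∅, e(∅), 0).

*Stage s.* If some entry E_{i+1} violates

c̄_{i+1} = (c̄ᵢ, a_s(c̄ᵢ,nᵢ), i), e_{i+1} = e_s(c̄_{i+1}),  (1)

delete the first such entry and all later ones. Let E_k be the last remaining entry, and define c̄_{k+1} and e_{k+1} by (1).

Search for s steps for an extension δ′ containing k+1, an element b of δ′, and a number n_{k+1} such that, with b̄_{k+1} = (b̄_k, k, b), all of E₀,…,E_{k+1} accept δ′. If the search succeeds, replace δ by δ′ and add E_{k+1} to the stack.

*Every level becomes permanent.* Suppose E₀,…,E_k are permanent. They then satisfy (1) with the true values of e and a. The values that (1) prescribes at level k+1 converge, and after that an entry E_{k+1} is never deleted.

Suppose that no such entry is ever present from then on. Then δ is eventually constant. Since E_k accepts δ, some embedding g of δ sends (b̄_k, k) to (c̄_k, a(c̄_k,n_k)). Extend g to an injection on a longer initial segment, with k+1 in its domain and k in its range. Let δ′ be the pullback diagram and let b = g⁻¹(k).

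The map g shows that E₀,…,E_k accept δ′. It also shows that the formula δ′[b̄_{k+1}, k+1], with parameters c̄_{k+1}, has a solution in its last variable. Density supplies a suitable n_{k+1}. So the search eventually succeeds, a contradiction.

The diagrams therefore grow without bound, and their union A is computable. For each permanent entry, all sufficiently late diagrams have an embedding sending b̄_k to c̄_k. Hence the maps b̄_k ↦ c̄_k form a chain of partial isomorphisms from A to N. Since k occurs in both b̄_{k+1} and c̄_{k+1}, their union is an isomorphism. It is Δ⁰₂ by the limit lemma. ∎

## 3. Proof of Theorem 1(b)

Suppose f: A → M is a Δ⁰₂ isomorphism with A bad. Put a(c̄,n) = f(n), and let e(c̄) index the types tp_A(f⁻¹(c̄),0,…,n−1). Then B\* holds.

Conversely, assume B\*. We build A so that no Wᵢ is its set of independent tuples. The stack now has alternating entries C₀, D₀, C₁, D₁, ….

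- Cᵢ = (b̄ᵢ, c̄ᵢ) accepts δ if δ[b̄ᵢ] ∈ tp_M(c̄ᵢ).
- Dᵢ = (eᵢ, ūᵢ) accepts δ if δ[b̄ᵢ, ūᵢ] ∈ W_{eᵢ}^[|ūᵢ|].

Both conditions are c.e. Start with C₀ = (p̄, p̄) and an initial part δ of M containing p̄. At stage s, the entries Dᵢ and C_{i+1} are *current* if, respectively,

- eᵢ = e_s(c̄ᵢ);
- b̄_{i+1} = (b̄ᵢ, ūᵢ, i, b) and c̄_{i+1} = (c̄ᵢ, a_s(c̄ᵢ,0),…,a_s(c̄ᵢ,|ūᵢ|−1), c, i) for some b and c.

A subtuple of ūᵢ is *seen dependent* once one of the existential formulas witnessing dependence of the corresponding variables has appeared in some W_{eᵢ}^[n] with n ≤ |ūᵢ|. This makes sense because c̄ᵢ begins with p̄. Call Dᵢ *active* if every subtuple of ūᵢ has either appeared in Wᵢ or been seen dependent, but not both.

*Stage s.* Delete the first entry that is not current, if any, and all later entries.

If some Dᵢ is active, take the least such i and delete all later entries. Search for s steps for an extension δ′ and an element u such that all entries accept δ′ once u is appended to ūᵢ.

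If no Dᵢ is active, search for s steps for an extension δ′ and a current next entry such that all entries accept δ′. A new entry Dᵢ starts with ūᵢ empty.

In either case, make the change if the search succeeds.

*Verification.* Suppose the entries through Cᵢ have settled, and no D_j with j < i is ever active again. Extending an embedding and pulling back, as in §2, shows that Dᵢ is eventually always present, with eᵢ = e(c̄ᵢ).

Suppose ūᵢ grows forever. Then Dᵢ is active infinitely often. A finite subsequence of a(c̄ᵢ,·) is dependent exactly when the corresponding subtuple of ūᵢ is eventually seen dependent. It is therefore independent exactly when that subtuple enters Wᵢ. This decides independence of the subsequences, contrary to B\*.

So ūᵢ settles, and then the activity status of Dᵢ settles too. If Dᵢ stayed active, δ would be eventually constant. We could extend an embedding witnessing acceptance so that its range contains a(c̄ᵢ,|ūᵢ|), and the search for u would succeed. Hence Dᵢ is eventually inactive. The pullback argument now shows that C_{i+1} settles.

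As in §2, the maps b̄ᵢ ↦ c̄ᵢ give a Δ⁰₂ isomorphism from a computable structure A onto M. It sends ūᵢ to an initial segment of a(c̄ᵢ,·). So the subtuples of ūᵢ that are eventually seen dependent are exactly those dependent in A. Since Dᵢ ends inactive, Wᵢ is not the set of independent tuples of A. Thus A is bad. ∎

## 4. Proof of Theorem 2

**G implies G\*.** Let w̄₀ be a maximal independent subtuple of a tuple w̄. Given that w̄₀ is independent, the status of any tuple ū of entries of w̄ is certified by finitely many facts of the form x ∈ cl(ȳ). This is clear if ū is dependent. If ū is independent, the certificate is an extension of ū to length |w̄₀|, by entries of w̄₀, whose closure contains w̄₀.

Suppose c̄ contains p̄ and we are given a maximal independent subtuple c̄₀. Let ψ(c̄,ȳ) be a quantifier-free formula of M⁺. Choose:

- a subtuple ȳ₀ of ȳ;
- truth values for the atoms of ψ that make ψ true;
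- for each independence atom, existential formulas witnessing a certificate of its chosen value, relative to c̄₀ȳ₀.

Conjoin these formulas with the chosen M-literals, and existentially quantify the variables outside ȳ₀. This gives an existential M-formula θ(c̄,ȳ₀). All such θ can be listed effectively.

A solution of θ independent over c̄ extends to a solution of ψ. Conversely, let b̄ solve ψ, and let b̄₀ be any maximal subtuple of b̄ independent over c̄. Then b̄₀ solves some such θ. So ∃ȳψ holds exactly when some θ lies in I(c̄). Hence tp_{M⁺}(c̄) is c.e. uniformly in c̄ and c̄₀.

Now let c̄ be arbitrary. Use 0′ to find a basis ū of cl(c̄,p̄) and an element v outside this set. Let a(c̄,n) enumerate cl(ū,v). The certificates decide independence within this set, uniformly in ū and v. So the types tp_{M⁺}(c̄,a(c̄,n)) are uniformly c.e., with an index computable from 0′.

For density, suppose ψ(c̄,a,b̄) holds. If a ∈ cl(c̄,p̄), then a is already listed. Otherwise form θ over c̄p̄ from an independent subtuple beginning with a. Apply local indistinguishability with a tuple v̄ beginning with v. This gives a solution of ψ whose first coordinate lies in cl(ū,v).

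**B implies BW.** Fix a sufficiently long independent tuple q̄. Applying B to one variable at a time gives a solution in cl(c̄,q̄). Take k(n) = n + |q̄|.

**Parts (b) and (c).** The coding is modelled on the classical arguments for vector spaces; compare [Sh]. Enumerate K so that at most one number enters at stage s+1, and that number is at most s. Fix p with p̄ ⊆ {0,…,p}. Put Jₙ = {0,…,n+p} and kₙ = k(2|Jₙ|).

We build a chain of diagrams δ_s and embeddings f_s of δ_s into M, whose domain and range contain J_s. Let f₀ be the identity on J₀.

If nothing enters K at stage s+1, put g = f_s. If n enters, search for an embedding g of δ_s that agrees with f_s on Jₙ ∪ f_s⁻¹(Jₙ) and has range of dimension at most kₙ. One exists by BW, applied with parameters listing f_s(Jₙ) and Jₙ. The dimension bound is a c.e. condition, so the search ends.

Extend g to an injection f_{s+1} on a longer initial segment, with J_{s+1} in its domain and range. Let δ_{s+1} be the pullback. If n entered K, make the extension large enough to contain the witnesses and relation symbols of an existential formula certifying the dimension bound.

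Let A_K be the union of the diagrams. Once s ≥ n and K has settled below n, neither f_s nor f_s⁻¹ changes on Jₙ. So f = lim f_s is a K-computable isomorphism from A_K onto M, and it fixes p̄. If n enters K at stage s+1, the certificate shows that the domain of δ_s has dimension at most kₙ in A_K.

Given an infinite independent set and a number n, find s such that δ_s contains kₙ+1 elements of the set. Then n cannot enter K after stage s. So the set computes K, which proves (b). Taking K noncomputable gives a bad copy, and hence B\*.

For (c), note that BW is invariant under isomorphism. By Theorem 1(a), we may start from a good copy. Then independence in A_K is computable from f, hence from K. Conversely, it computes a basis, which computes K. ∎

## 5. Proof of Theorem 3(a)

We use the following standard facts.

- Elements of distinct Archimedean classes are independent.
- An Archimedean ordered group embeds in ℝ (Hölder), and a subgroup of ℝ of rank at least 2 is dense.
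- **Gordan's theorem.** Given finitely many vectors in a finite-dimensional ℚ-space, either a nontrivial nonnegative combination of them is zero, or some linear functional is positive on all of them.

We prove BW with k(n) = (2n+1)(n+2). Let |c̄| = n. Let X be the group generated by c̄, a solution of φ, and its existential witnesses. Put X₀ = ⟨c̄⟩.

There is a finite set P of positive elements of X such that any homomorphism h: X → Γ fixing X₀ and positive on P sends our solution to a solution. Indeed, take the absolute values of the nonzero differences of the terms compared in φ. We find such an h whose image has rank at most k(n).

The group X₀ meets r ≤ n Archimedean classes. Take convex subgroups of X,

0 = Y₀ ⊆ Y₁ ⊂ Y₂ ⊆ Y₃ ⊂ ⋯ ⊂ Y_{2r} ⊆ Y_{2r+1} = X,

such that these classes are the sets Y_{2j} ∖ Y_{2j−1}. The successive quotients are finitely generated and torsion-free, so we can write Yᵢ = Y_{i−1} ⊕ Zᵢ. Then X = ⊕ Zᵢ, and the sign of x is the sign of its last nonzero coordinate xᵢ.

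Put Pᵢ = P ∩ (Yᵢ ∖ Y_{i−1}). Let Zᵢ′ be the pure closure in Zᵢ of the projection of X₀. It has rank at most n.

*Even i.* Here Zᵢ is Archimedean, so regard it as a subgroup of ℝ. Enlarge Zᵢ′ to a pure subgroup of rank at most n+2 that either equals Zᵢ or is dense in ℝ. Send the generators of a complement of Zᵢ′ to sufficiently close elements of Zᵢ′. This gives a retraction πᵢ: Zᵢ → Zᵢ′ with πᵢ(xᵢ) > 0 for all x ∈ Pᵢ.

*Odd i.* Let πᵢ: Zᵢ → Zᵢ′ be any retraction. Since X₀ ∩ Yᵢ ⊆ Y_{i−1}, we have (X₀ + Y_{i−1}) ∩ Yᵢ = Y_{i−1}. By convexity, no nontrivial nonnegative integer combination of Pᵢ lies in X₀ + Y_{i−1}. Gordan's theorem gives a homomorphism λᵢ: X → ℤ that vanishes on X₀ + Y_{i−1} and is positive on Pᵢ. Choose dᵢ ∈ Zᵢ so that πᵢ(xᵢ) + λᵢ(x)dᵢ > 0 for all x ∈ Pᵢ.

Define

h(x) = Σᵢ πᵢ(xᵢ) + Σ_{i odd} λᵢ(x)dᵢ.

This map fixes X₀. For x ∈ Pᵢ, the i-th coordinate of h(x) is positive and all later coordinates vanish, so h(x) > 0. Each of the 2r+1 coordinates of h ranges over a group of rank at most n+2. ∎

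## 6. Proof of Theorem 3(b)

Let F be the largest convex subgroup of finite rank. We use the following notation.

- g > F means that g > 0 and g ∉ F.
- x ≪ g means that N|x| < g for all N.
- H_g is the convex subgroup generated by g. It has infinite rank whenever g > F.

### Small elements

**Lemma 6.** If g > 0, u ∈ H_g ∖ cl(g) and N ≥ 1, then some ε = ju + mg, with j, m ∈ ℤ and j ≠ 0, satisfies 0 < Nε < g.

*Proof.* This is Dirichlet's argument. Reduce 0, u, …, Nu modulo g to elements r₀,…,r_N of [0,g). Two of the elements Nr_j lie in the same interval [ig,(i+1)g), with i < N. Let ε be the absolute difference of the two corresponding r_j. It is nonzero because u ∉ cl(g). ∎

Taking u ∈ H_g ∖ cl(D,g) gives the following.

(†) If g > F, D is a closed subgroup of finite rank and N ≥ 1, then some ε ∉ D satisfies 0 < Nε < g.

Fix a basis of F. Fix g₀ > F, chosen in the least Archimedean class outside F if there is one. A *frame* is a closed subgroup C of finite rank containing F and g₀. We specify a frame by a basis extending the fixed basis of F. From this basis we can enumerate C, compute rational coordinates of its elements, and decide which of them lie in F.

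Call d *small for C* if d ∉ C and d ∈ H_g for every g ∈ C with g > F.

**Lemma 7.** From a basis of a frame C, the oracle 0′ finds an element small for C.

*Proof.* If there is a least Archimedean class outside F, take any d ∈ H_{g₀} ∖ C. Otherwise, since C meets only finitely many classes, some d > F lies below every g ∈ C with g > F. Any such d is small. In each case 0′ decides the stated condition on d. Which case applies depends only on Γ. ∎

### Making solutions independent

A *form* over a frame C is an expression ℓ(z̄) = γ + ℓ°·z̄, where γ ∈ C, ℓ° ∈ ℤʳ and r ≥ 1. A *system* Σ is a finite set of nonconstant forms. A *solution* is a tuple z̄ ∈ Γʳ at which all these forms are positive. It is *generic* if it is independent over C.

Call Σ *admissible* if no nontrivial nonnegative integer combination of its forms is a constant belonging to F. In coordinates this is a rational linear programming problem, so it is decidable from a basis of C.

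A system with a generic solution z̄ is admissible. Otherwise convexity of F would put some ℓ(z̄) in F ⊆ C, contradicting genericity. The key lemma is a converse that also controls the value of one form.

**Lemma 8.** Let z̄ solve an admissible system Σ over C. Let t be a nonconstant form, and let d be small for C. Then Σ has a generic solution z̄′ such that:

(a) if t(z̄) ∉ C, then t(z̄′) = t(z̄);

(b) if t(z̄) ∈ C, then t(z̄′) ∈ cl(C,d).

*Proof.* Put D = cl(C,t(z̄)). Choose g > 0 in the least Archimedean class of D ∖ F. Thus every x ∈ D with x ≪ g lies in F. Call ℓ ∈ Σ *tiny* if ℓ(z̄) ≪ g.

*Step 1: a direction that increases all tiny forms.* Let ℓ be a nontrivial nonnegative integer combination of tiny forms, and suppose ℓ° = qt° with q ∈ ℤ. Then ℓ = qt + γ for some γ ∈ C. So ℓ(z̄) ∈ D and ℓ(z̄) ≪ g, which gives ℓ(z̄) ∈ F.

If q = 0, this contradicts admissibility. In case (a) we must have q = 0, since qt(z̄) ∈ C.

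We can therefore apply Gordan's theorem to the linear parts of the tiny forms, in ℚʳ/ℚt° in case (a) and in ℚʳ in case (b). It gives λ ∈ ℤʳ with ℓ°·λ > 0 for all tiny ℓ. In case (a), t°·λ = 0. In case (b), we may arrange t°·λ ≠ 0, because the inequalities define a nonempty open cone.

*Step 2: moving all values above F.* Let N be large. In case (a), use (†) to choose ε > F with Nε < g. In case (b) we have g ∈ C, and Lemma 6 with u = d gives ε ∈ cl(C,d) ∖ C with 0 < Nε < g. Again ε > F. Put w̄ = z̄ + λε.

If ℓ is tiny, then ℓ(w̄) = ℓ(z̄) + (ℓ°·λ)ε > ε. If ℓ ∈ Σ is not tiny, then mℓ(z̄) ≥ g for some m ≥ 1. Taking N ≥ m(|ℓ°·λ|+1) again ensures ℓ(w̄) > ε.

In case (a), t(w̄) = t(z̄). In case (b), t(w̄) ∈ cl(C,d). In both cases t(w̄) ∉ C.

*Step 3: genericity.* Let λ₂,…,λ_r ∈ ℤʳ be a basis of the orthogonal complement of t° in ℚʳ. Apply (†) repeatedly, with ε in place of g. We obtain ε₂,…,ε_r, independent over cl(C,w̄), and so small that

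z̄′ = w̄ + Σᵢ λᵢεᵢ

satisfies |ℓ(z̄′) − ℓ(w̄)| < ε for all ℓ ∈ Σ. Then z̄′ is a solution, and t(z̄′) = t(w̄).

Suppose μ ∈ ℤʳ and μ·z̄′ ∈ C. Independence of the εᵢ gives μ·λᵢ = 0 for all i, so μ is a rational multiple of t°. Since t(z̄′) ∉ C, we get μ = 0. Hence z̄′ is generic. ∎

### Enumerating types

Let c̄ lie in a frame C. Let φ(c̄,x) = ∃ȳ ψ(c̄,x,ȳ) be an existential formula of Γ⁺. A *scheme* for φ consists of an admissible system Σ, a form t for x, and forms for ȳ, which pass the following test.

Substitute the forms into ψ. Every equation or inequality becomes a comparison of some form ℓ with 0. We require that ℓ is constant or that one of ±ℓ lies in Σ. This fixes the truth value of the comparison at all solutions. At generic tuples, the truth values of the independence atoms are fixed by linear algebra in (C⊗ℚ) ⊕ ℚʳ. We require that all these truth values make ψ true.

Schemes can be enumerated from a basis of C. We claim:

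(‡) φ(c̄,a) holds if and only if a = t(z̄) for some scheme for φ and some generic solution z̄ of its system.

The direction from right to left is immediate. For the other direction, let X be generated by c̄, a, the witnesses, and one element outside C. The group X/(X∩C) is finitely generated and torsion-free. So X = (X∩C) ⊕ ⟨z̄⟩ for a nonempty tuple z̄ independent over C. Express a and the witnesses as forms in z̄. Let Σ consist of the nonconstant comparison forms, with signs chosen to make them positive at z̄. This system has a generic solution, so it is admissible. This proves (‡).

If a ∈ C, the form t in (‡) must be the constant a. By Lemma 8, applied with any nonconstant form, an admissible system has a generic solution as soon as it has a solution. Having a solution is a c.e. condition. Therefore:

**(I)** For c̄ and a in C, the type tp_{Γ⁺}(c̄,a) is c.e. uniformly in c̄, a and a basis of C.

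For arbitrary a ∈ Γ, let Φ_a be the set of formulas φ that have a scheme with t nonconstant and a solution z̄, not necessarily generic, with t(z̄) = a. These sets are uniformly c.e. By (‡) and Lemma 8:

**(II)** If a ∉ C, then Φ_a = tp_{Γ⁺}(c̄,a).

**(III)** If a ∈ C and d is small for C, then each φ ∈ Φ_a has a solution in cl(C,d).

### The dense type list

Given c̄, use 0′ to find a basis of C = cl(F,g₀,c̄) and an element d small for C. This also gives a basis of the frame C₁ = cl(C,d). The following enumerations are computable from these finite data.

In the even columns, use (I) to list the types tp_{Γ⁺}(c̄,a) for a ∈ C.

In column 2a+1, enumerate Φ_a as φ₀, φ₁, …. Release these formulas into the column in order, releasing φ_k only after the prenex form of φ₀ ∧ ⋯ ∧ φ_k has appeared in Φ_a. Meanwhile, watch for a to appear in C.

- If a ∉ C, then by (II) the column is exactly tp_{Γ⁺}(c̄,a).
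- If a appears in C, stop releasing formulas. By (III), some a′ ∈ C₁ satisfies everything released so far. Find such an a′ using (I) for C₁, and enumerate tp_{Γ⁺}(c̄,a′) into the column.

The oracle 0′ decides which case occurs, so it computes an element realizing each column. Every element of Γ occurs in this way, so the list is dense. Thus G\* holds. The Mal'cev property follows from Theorems 1(a), 2(b) and 3(a). ∎

## 7. Proof of Theorem 4

Convex subgroups correspond to initial segments of the spine, and a convex subgroup of finite rank corresponds to a finite initial segment. If L has no initial segment of type ω, it has only finitely many finite initial segments. There is then a largest convex subgroup of finite rank. Groups of finite rank trivially have computable bases, so Theorem 3(b) gives (ii) ⇒ (i).

For the converse, let R be ℤ or ℚ. Let Aᵢ ⊆ ℝ be the R-span of the square roots of the first 2ⁱ primes. These are uniformly computable Archimedean groups, and Aᵢ has rank 2ⁱ. For a linear order Λ with domain ω, put

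Γ_Λ = ⊕_{i∈ω} Aᵢ,

ordered by the sign of the coordinate at the Λ-greatest index in the support. Its spine is Λ. It is free abelian if R = ℤ, and divisible if R = ℚ.

Lexicographic sums over Δ⁰₂ orders were used by Melnikov [Me]. The point here is that the ranks 2ⁱ record the *presentation* of Λ in the isomorphism type of the ordered group.

**Lemma 9.** If Λ is Δ⁰₂ and has a least element, then Γ_Λ has a computable copy.

*Proof.* The natural presentation of Γ_Λ is Δ⁰₂. For a finite set I containing the least element of Λ, let Γ_I = ⊕_{i∈I} Aᵢ. We claim that Γ_I is existentially closed in Γ_Λ.

It suffices to find, for each finite J ⊇ I and each finite set P of positive elements of Γ_J, a retraction Γ_J → Γ_I that is positive on P. Removing one index at a time, we may assume J = I ∪ {j} with j ∉ I. Let i be the Λ-greatest element of I below j.

By Gordan's theorem, some R-linear map λ: A_j → R is positive on the j-th coordinates of all members of P with leading index j. Fix Γ_I pointwise, and send x ∈ A_j to λ(x)u, where u ∈ Aᵢ is large and positive. Members of P with leading index j acquire a positive leading coordinate at i. The other members keep their leading coordinate. This proves the claim.

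Given c̄, let I consist of the least element of Λ and the supports of the entries of c̄. The oracle 0′ finds the order on I, and hence a computable presentation of Γ_I. Let a(c̄,n) enumerate Γ_I. By the claim, the existential types of the tuples (c̄,a(c̄,n)) can be enumerated inside Γ_I, and they form a dense type list. Apply Proposition 5. ∎

Let S(Λ) be the set of ranks of the convex subgroups of Γ_Λ of finite rank. Then

S(Λ) = { Σ_{i∈I} 2ⁱ : I is a finite initial segment of Λ }.

So S(Λ) is exactly the set of canonical indices of the finite initial segments of Λ.

**Lemma 10.** If E is a basis of a computable copy of Γ_Λ, then S(Λ) is c.e. in E′.

*Proof.* Every nonzero convex subgroup of finite rank is the convex subgroup H_g generated by some g > 0. Let ρ(g,s) be the rank of the set of those x, among the first s elements of the copy, with |x| ≤ sg. This function is E-computable and nondecreasing in s, and its supremum is the rank of H_g. So for n > 0,

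n ∈ S(Λ) ⇔ ∃g > 0 ∃s ∀t ≥ s (ρ(g,t) = n).

This is Σ⁰₂ relative to E. ∎

Now suppose L has an initial segment of type ω. Archimedean equivalence in a computable group is c.e., so L has a Δ⁰₂ copy Λ₀ with domain ω. If L = ω, take the standard copy.

*Case 1: S(Λ₀) is not c.e. in 0′.* By Lemmas 9 and 10, Γ_{Λ₀} has a computable copy, and no computable copy of it has a low basis.

*Case 2: S(Λ₀) is c.e. in 0′.* Then 0′ computes the sequence x₀ < x₁ < ⋯ of the first ω elements of Λ₀. Take an injective 0′-computable enumeration n₀, n₁, … of 0″. For each k, insert one new point between x_{n_k} and x_{n_k+1}. After renumbering, we obtain a Δ⁰₂ order Λ ≅ L with domain ω, in which the sequence (xₙ) is still 0′-computable.

Now n ∈ 0″ exactly when xₙ and x_{n+1} are not adjacent in Λ. Using 0′, this can be read off from any finite initial segment containing both points. So every oracle that computes 0′ and enumerates S(Λ) computes 0″.

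By Lemma 9, Γ_Λ has a computable copy. By Lemma 10, every basis E of every computable copy satisfies E′ ≥_T 0″. In particular, E is not low.

In both cases (i) fails. The standard copy of ω falls under Case 2, which gives the last assertion of the theorem. ∎
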